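# Accelerated Stochastic Minimization of the Logarithmic Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized first-order method for minimizing an average of $n$ logarithmic losses with linear predictions, over the simplex in $\mathbb R^d$ or over $d\times d$ density matrices. Such problems arise in mixture estimation, emission tomography, portfolio selection and quantum state tomography. The loss has no Lipschitz derivative, and the best known bounds that hold for all data are $\tilde O(1/\varepsilon)$ passes for the EM algorithm and $\tilde O(d/\varepsilon^2)$ samples for stochastic methods. Our method needs $\tilde O(n+\sqrt{n\min\{n,d\}/\varepsilon})$ single-sample updates in expectation. This is at most $\tilde O(1/\sqrt\varepsilon)$ passes in any dimension, and $\tilde O(1)$ passes when $\varepsilon\ge d/n$. The method stores one dual scalar per sample, as stochastic Frank-Wolfe does, and favors out-of-date entries when it samples. It has no parameter other than $\varepsilon$, and its output is certified by the Frank-Wolfe gap.

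## 1. Introduction

We study the problem

$$\boxed{\ \operatorname*{minimize}_{w\in\mathcal C}\quad f(w)=-\frac1n\sum_{i=1}^n\ln\langle x_i,w\rangle\ }\tag{LOG}$$

in two settings. In the first, $\mathcal C$ is the probability simplex and the $x_i\in\mathbb R^d$ are nonzero and nonnegative. This covers the estimation of mixture weights, log-optimal portfolios (Cover, 1984), and emission tomography with $n$ detected events (Shepp & Vardi, 1982). In the second, $\mathcal C$ is the set of positive semidefinite matrices of unit trace and the $x_i$ are nonzero and positive semidefinite. This is maximum-likelihood quantum state tomography (Hradil, 1997).

The standard method for (LOG) is the EM algorithm. It reaches accuracy $\varepsilon$ in $O(\ln d/\varepsilon)$ passes, whatever the data. For smooth finite sums, acceleration and variance reduction improve a cost of order $n/\varepsilon$ to $n+\sqrt{n/\varepsilon}$. Those results need a Lipschitz gradient, which $f$ lacks. The usual substitute, relative smoothness, does not permit acceleration in general (Dragomir et al., 2022). To our knowledge, it has remained open whether (LOG) can be solved in $o(1/\varepsilon)$ passes without paying a power of the dimension or a data-dependent constant. We show that it can.

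**Table 1.** Arithmetic operations to reach $f(w)-f^\star\le\varepsilon$ on dense data with $n\ge d$, up to logarithmic factors.

| Method | Simplex | Density matrices |
|---|---|---|
| EM (Cover, 1984; Lin et al., 2021; Zhao, 2022) | $nd/\varepsilon$ | $nd^2/\varepsilon$ |
| Frank-Wolfe (Zhao & Freund, 2023) | $n^2d/\varepsilon$ | $n^2d^2/\varepsilon$ |
| Stochastic dual averaging (Tsai et al., 2024) | $d^2/\varepsilon^2$ | $d^3/\varepsilon^2$ |
| This work | $d\,(n+\sqrt{nd/\varepsilon})$ | $d^3(n+\sqrt{nd/\varepsilon})$ |

Our method resembles the stochastic Frank-Wolfe method of Négiar et al. (2020). The latter keeps a table of one stale derivative per sample, changes one entry per iteration, and passes the aggregate of the table to a linear minimization oracle. Its analysis sums the staleness over the samples, so that no single bad entry sets the rate. Following them, we keep one dual scalar per sample, but for a loss that their smoothness assumption excludes.

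We make three contributions.

1. A **single-sample method for the logarithmic loss**, which requires no step size or smoothness constant (Section 2).
2. An **accelerated rate that holds for all data**: $\tilde O(n+\sqrt{n\min\{n,d\}/\varepsilon})$ updates, in both settings (Section 3).
3. A **certificate at the same cost**. The bound holds for the Frank-Wolfe gap. It therefore also gives a faster algorithm for proportionally fair packing, the dual of (LOG) (Section 4).

### 1.1 Related Work

We group earlier methods by how they access the data, and then list the tools we borrow.

**Full-gradient methods.** The $O(\ln d/t)$ rate of EM and of its matrix version is proved by Lin et al. (2021) and Zhao (2022). The Bregman gradient method (Bauschke et al., 2017) and the Frank-Wolfe method of Zhao & Freund (2023) also converge as $1/t$, with constants polynomial in $d$ or $n$. Hanzely et al. (2021) observe faster convergence for accelerated Bregman methods, but their accelerated bound involves gains that are only known after the run. Criado et al. (2022) solve the dual packing problem in $\tilde O(1/\varepsilon)$ passes, in our normalization.

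**Single-sample methods.** Tsai et al. (2024) need $\tilde O(d/\varepsilon^2)$ samples. Dragomir et al. (2021) obtain variance reduction under relative smoothness, with an additional regularity assumption on the mirror map. Bompaire et al. (2018) apply dual coordinate ascent to logarithmic losses with a strongly convex regularizer, at a rate that depends on the dual solution. The table methods of Lu & Freund (2021) and Négiar et al. (2020) assume smooth losses, as does the recent analysis of SAG and SAGA by Zhu et al. (2026).

**Borrowed tools.** We use entropic smoothing (Nesterov, 2005; 2007). We place dual coordinate updates inside an accelerated proximal point loop (Güler, 1992; Lin et al., 2015; Shalev-Shwartz & Zhang, 2016). Logarithmic coordinates were used for fair packing by Marašević et al. (2016) and Criado et al. (2022). Allen-Zhu & Orecchia (2019) exploit the fact that, in positive linear programs, large curvature comes with a large gradient. Sampling by local coordinate curvature, with tree data structures, is due to Sidford & Tian (2018). The new step is Lemma 2, which bounds the total curvature of the table along the whole run without any constant from the data.

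### 1.2 Notation

We identify vectors in $\mathbb R^d$ with diagonal matrices, so that one proof covers both settings. For Hermitian matrices, $\langle x,w\rangle=\operatorname{tr}(xw)$. For positive semidefinite $r$, $\|r\|_\infty$ is the largest eigenvalue. On $\mathbb R^n$, $\|\cdot\|$ is the Euclidean norm. We write $b^+=\max\{b,0\}$.

Rescaling a sample only adds a constant to $f$. We therefore assume $\|x_i\|_\infty=1$, which gives $x_i^2\preceq x_i$ and $\langle x_i,w\rangle\le1$ on $\mathcal C$. We fix $\varepsilon\in(0,1]$ and set

$$\kappa=\min\{n,d\},\qquad \Lambda=2+\ln(nd/\varepsilon).$$

Constants in $O(\cdot)$ are universal, and $\tilde O(\cdot)$ also hides powers of $\Lambda$. The Frank-Wolfe gap is

$$G(w)=\max_{s\in\mathcal C}\langle\nabla f(w),w-s\rangle=\Big\|\frac1n\sum_i\frac{x_i}{\langle x_i,w\rangle}\Big\|_\infty-1 .$$

By convexity, $f(w)-f^\star\le G(w)$.

## 2. Methods

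### 2.1 A Primal-Dual View on the Logarithmic Loss

For $t>0$ we have $-\frac1n\ln t=\max_{\alpha>0}\{\frac1n(1+\ln n\alpha)-\alpha t\}$. Hence (LOG) is the saddle-point problem

$$\min_{w\in\mathcal C}\ \max_{\alpha>0}\ \frac1n\sum_i(1+\ln n\alpha_i)-\langle r,w\rangle,\qquad r=\sum_i\alpha_ix_i .$$

The best response to $w$ is the fresh table $\alpha_i=1/(n\langle x_i,w\rangle)$. The best response to $\alpha$ is the Frank-Wolfe vertex that maximizes $\langle r,\cdot\rangle$. Négiar et al. alternate between the two players while changing a single $\alpha_i$ at a time.

Our method has a similar structure, but softens the oracle at an inverse temperature $\beta\ge1$:

$$h_\beta(r)=\frac1\beta\ln\operatorname{tr}e^{\beta r},\qquad S_\beta(r)=\frac{e^{\beta r}}{\operatorname{tr}e^{\beta r}} .$$

We also store the table in logarithmic form, $\alpha_i=e^{u_i}$. Eliminating $w$ leaves the unconstrained function

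$$F_\beta(u)=n\,h_\beta\big(r(u)\big)-\sum_iu_i,\qquad r(u)=\sum_ie^{u_i}x_i .$$

With $w=S_\beta(r(u))$, its partial derivatives are

$$\partial_iF_\beta(u)=\rho_i-1,\qquad \rho_i=n\alpha_i\langle x_i,w\rangle .$$

The number $\rho_i$ is the stored entry divided by the fresh one. Minimizing $F_\beta$ thus means bringing the whole table up to date.

### 2.2 The Algorithm

The inner routine approximately minimizes

$$\Phi(u)=F_\beta(u)+\frac\lambda2\|u-\bar u\|^2,\qquad \lambda=1+\frac{\beta\kappa}{n},$$

for a given center $\bar u$. It maintains

- the table $\alpha=e^u$,
- its aggregate $r=\sum_i\alpha_ix_i$,
- the oracle's answer $w=S_\beta(r)$.

For each sample, define

$$b_i=1-\lambda(u_i-\bar u_i),\qquad g_i=\partial_i\Phi(u)=\rho_i-b_i,\qquad m_i=1+\beta\alpha_i,$$

$$L_i=\lambda+4m_i(\rho_i+b_i^+),\qquad Z=\sum_iL_i .$$

> **Algorithm 1:** Refresh$(u,\bar u,\beta,\xi)$
>
> 1. Perform the following update $n$ times. Draw $i$ with probability $L_i/Z$, computed at the current table. Set $u_i\leftarrow u_i-g_i/L_i$, and update $\alpha_i$, $r$ and $w$.
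> 2. If $\|g\|^2\le2\lambda\xi$, return $u$. Otherwise go to step 1.

The outer routine adds momentum and raises $\beta$ in phases. Let $\bar\beta$ be the smallest power of two that is at least $4\Lambda/\varepsilon$.

> **Algorithm 2:** Accelerated log-loss minimization
>
> Start from $u=(-\ln n,\dots,-\ln n)$. For $p=0,1,2,\dots$:
>
> 1. Set $\beta=\min\{2^p,\bar\beta\}$, $\Delta=2^{1-p}n\Lambda$, $\lambda=1+\beta\kappa/n$, $\theta=\sqrt{2/(\lambda\Lambda)}$, $K=\lceil24/\theta\rceil$ and $\xi=\Delta/(2K^2)$.
> 2. Set $u^0=z^0=\max\{u,-\ln n\}$, entrywise.
> 3. For $k=0,\dots,K-1$, set
> $$\bar u^k=(1-\theta)u^k+\theta z^k,\qquad u^{k+1}=\text{Refresh}(u^k,\bar u^k,\beta,\xi),\qquad z^{k+1}=z^k+\frac{u^{k+1}-\bar u^k}{\theta}.$$
> 4. Let $u$ be the point among $u^0,\dots,u^{K-1}$ with the smallest value of $F_\beta$, and let $w=S_\beta(r(u))$.
> 5. If $G(w)\le\varepsilon$, return $w$.

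**Remark 1.** Changing one entry changes $w$, and hence possibly every $L_i$. Section 6 shows how to sample exactly without recomputing them all. We call one draw and update a *row operation*. A pass over the data, as needed for $\|g\|$, $F_\beta$ or $G$, is charged as $n$ row operations.

## 3. Analysis

### 3.1 Preliminary Tools

We first record standard facts about the soft oracle, and then their consequences for $F_\beta$. Both propositions are proved in Appendix A.

**Proposition 1.** The function $h_\beta$ is convex with gradient $S_\beta$. For $r\succeq0$ and Hermitian $x$:

- (a) $\|r\|_\infty\le h_\beta(r)\le\langle S_\beta(r),r\rangle+\frac{\ln d}{\beta}\le\|r\|_\infty+\frac{\ln d}\beta$;
- (b) $0\le h_\beta(r)-h_{2\beta}(r)\le\frac{\ln d}{2\beta}$;
- (c) $0\le\nabla^2h_\beta(r)[x,x]\le\beta\langle S_\beta(r),x^2\rangle$.

**Proposition 2.** Let $\beta\ge1$. The function $F=F_\beta$ is convex and has a minimizer $u^\star$, with value $F^\star\ge n$. For every $u$:

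- (a) replacing $u$ by $\max\{u,-\ln n\}$ does not increase $F$;
- (b) if all $u_i\ge-\ln n$, then $\|u-u^\star\|^2\le\Lambda\,(F(u)-F^\star)$;
- (c) $\|r(u)\|_\infty\le2(F(u)-F^\star)/n+2\Lambda$;
- (d) $\max_i\alpha_i\le\|r(u)\|_\infty$ and $\sum_i\alpha_i\le\kappa\|r(u)\|_\infty$.

Part (b) is the reason for using logarithmic coordinates. It gives quadratic growth in a fixed norm, with a modulus that does not depend on the data.

### 3.2 Worst-Case Complexity

**Theorem 1.** For any data, in either setting, Algorithm 2 stops almost surely and returns $w\in\mathcal C$ with

$$f(w)-f^\star\le G(w)\le\varepsilon .$$

The expected number of row operations is

$$O\Big(\big(n+\sqrt{n\kappa/\varepsilon}\,\big)\Lambda^5\Big).$$

On the simplex, a row operation costs $O(s\Lambda)$ arithmetic operations, where $s\le d$ is the largest number of nonzeros in a sample. On density matrices it costs $O(d^3+d^2\Lambda)$.

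**Outline of the proof.** There are three lemmas. Lemma 1 shows that $L_i$ is a valid curvature bound for the step actually taken. Lemma 2 bounds the sum $Z$. For an up-to-date table near its center, this sum is of order $n+\beta\kappa=\lambda n$. Stale entries can make it much larger, but they enlarge the gradient as well, and the two effects cancel. As a result, each call to Refresh takes $\tilde O(1)$ passes. Lemma 3 shows that $\tilde O(\sqrt\lambda)$ calls complete a phase, and that every call starts where Lemma 2 applies.

**Lemma 1.** For all $u$, $\bar u$ and $i$, the update $u_i\leftarrow u_i-g_i/L_i$ decreases $\Phi$ by at least $g_i^2/(2L_i)$.

*Proof.* Let $w(t)$ and $\rho(t)$ be the values of $w$ and $\rho_i$ when $u_i$ is replaced by $u_i+t$. The second derivative of $\Phi$ along this line is $\lambda+\rho'(t)$. Proposition 1(c) and $x_i^2\preceq x_i$ give

$$0\le\frac{d}{dt}\langle x_i,w(t)\rangle\le\beta\alpha_ie^t\langle x_i,w(t)\rangle .$$

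Since $\rho(t)=n\alpha_ie^t\langle x_i,w(t)\rangle$, it follows that

$$0\le\rho'(t)\le(1+\beta\alpha_ie^t)\,\rho(t).$$

For $t\le0$ this gives $\rho'(t)\le m_i\rho_i$. For $0\le t\le1/(4m_i)$ we have $e^t\le4/3$, so $\rho'\le\frac43m_i\rho$. Integrating gives $\rho(t)\le e^{1/3}\rho_i$, and therefore $\rho'(t)\le2m_i\rho_i$. Thus the second derivative is at most $L_i$ for all $t\le1/(4m_i)$.

The step $t=-g_i/L_i$ lies in this range. Indeed, if it is positive, then $0<-g_i\le b_i$ and $L_i\ge4m_ib_i$. Taylor's formula now bounds the change in $\Phi$ by $g_it+L_it^2/2=-g_i^2/(2L_i)$. ∎

Write $E(u)=\Phi(u)-\min\Phi$. Call $u$ *admissible* for the center $\bar u$ if

$$\Phi(u)-F_\beta^\star\le48\,n\Lambda/\beta .$$

Since $\min\Phi\ge F_\beta^\star$, an admissible point also satisfies $\beta E(u)\le48n\Lambda$.

**Lemma 2.** There is a universal constant $C\ge1$ such that the following hold at every admissible $u$.

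- (a) $Z\le C\big(\Lambda^2\lambda n+\Lambda\beta\|g\|^2\big)$.
- (b) The next iterate $u'$ is admissible, and $\mathbb E\,E(u')\le\big(1-\frac1{97C\Lambda^2n}\big)E(u)$.
- (c) If $E(u)\le1/(4C\Lambda\beta)$, then $\|g\|^2\le4C\Lambda^2\lambda n\,E(u)$.
- (d) Started at $u$, Refresh returns a point with $E\le\xi$. Its expected number of row operations is $O\big(n\Lambda^2\ln(n\Lambda(1+E(u)/\xi))\big)$.

*Proof.* (a) Let $y=\lambda(u-\bar u)$, so that $b_i=1-y_i$. Both $F_\beta(u)-F_\beta^\star$ and $\frac\lambda2\|u-\bar u\|^2$ are nonnegative, so each is at most $48n\Lambda/\beta$. By Proposition 2(c),

$$\|r\|_\infty\le98\Lambda,\qquad\|y\|^2\le96\,\lambda n\Lambda/\beta .$$

Proposition 2(d) then gives

$$\max_im_i\le99\beta\Lambda,\qquad\sum_im_i\le n+98\Lambda\beta\kappa\le98\Lambda\lambda n .$$

Because $\rho_i=g_i+b_i$,

$$\rho_i+b_i^+\le|g_i|+2+2|y_i|\le3+\tfrac12g_i^2+2y_i^2 .$$

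We pair the constant term with $\sum_im_i$ and the two squares with $\max_im_i$:

$$Z\le\lambda n+12\sum_im_i+\big(\max_im_i\big)\big(2\|g\|^2+8\|y\|^2\big).$$

Substituting the bounds above proves (a). The factors of $\beta$ cancel in the product $(\max_im_i)\|y\|^2$.

(b) By Lemma 1, $\Phi$ never increases, so $u'$ is admissible. The expected decrease is at least

$$\sum_i\frac{L_i}{Z}\cdot\frac{g_i^2}{2L_i}=\frac{\|g\|^2}{2Z}\ge\frac{\|g\|^2}{2C(\Lambda^2\lambda n+\Lambda\beta\|g\|^2)}.\tag{1}$$

The right side increases with $\|g\|^2$. Since $\Phi$ is $\lambda$-strongly convex, $\|g\|^2\ge2\lambda E(u)$. The decrease is therefore at least

$$\frac{E(u)}{C(\Lambda^2n+2\Lambda\beta E(u))}\ge\frac{E(u)}{97C\Lambda^2n}.$$

(c) The expected decrease cannot exceed $E(u)$. Hence (1) gives

$$\|g\|^2\le2C\Lambda^2\lambda nE(u)+2C\Lambda\beta E(u)\|g\|^2 .$$

By assumption, the last term is at most $\|g\|^2/2$.

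(d) The stopping test implies $E\le\|g\|^2/(2\lambda)\le\xi$. By (c), the test succeeds as soon as

$$E\le\zeta:=\min\Big\{\frac1{4C\Lambda\beta},\ \frac{\xi}{2C\Lambda^2n}\Big\}.$$

Apply (b) and Markov's inequality to the sequence of updates continued without stopping. The probability that Refresh has not stopped after $j\ge1$ rounds of $n$ updates is at most $(E(u)/\zeta)\,e^{-j/(97C\Lambda^2)}$. Moreover, $E(u)/\zeta\le192C\Lambda^2n\,(1+E(u)/\xi)$. Summing the minimum of this probability bound and $1$ over $j$ proves the claim. ∎

**Remark 2.** Admissibility asks for an error of order $n\Lambda/\beta$. This is also the order of the error introduced by doubling $\beta$, which is why Algorithm 2 raises $\beta$ gradually.

**Lemma 3.** Suppose a phase of Algorithm 2 starts with $F_\beta(u)-F_\beta^\star\le\Delta$. Then every call to Refresh in this phase starts at an admissible point with $E\le24\Delta$. The phase ends with $F_\beta(u)-F_\beta^\star\le\Delta/4$.

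The proof is in Appendix B. Appendix C combines the three lemmas with the stopping rule below to prove Theorem 1.

## 4. Stopping Criterion

A nearly up-to-date table forces the true Frank-Wolfe gap to be small.

**Proposition 3.** Let $w=S_\beta(r(u))$ with $\beta\ge4\Lambda/\varepsilon$. If $|\rho_i-1|\le\varepsilon/4$ for all $i$, then $G(w)\le\varepsilon$.

*Proof.* We have $\langle w,r\rangle=\frac1n\sum_i\rho_i\le1+\varepsilon/4$. Proposition 1(a) then gives $\|r\|_\infty\le1+\varepsilon/2$. Therefore

$$1+G(w)=\Big\|\sum_i\frac{\alpha_i}{\rho_i}x_i\Big\|_\infty\le\frac{1+\varepsilon/2}{1-\varepsilon/4}\le1+\varepsilon.\qquad∎$$

The same certificate solves the dual problem.

**Corollary 1.** Consider proportionally fair packing: maximize $\sum_i\ln a_i$ over $a>0$ subject to $\|\sum_ia_ix_i\|_\infty\le1$. For $0<\eta\le n$, a feasible point with additive error at most $\eta$ can be computed in $\tilde O(n+n\sqrt{\kappa/\eta})$ expected row operations.

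*Proof.* Run Algorithm 2 with $\varepsilon=\eta/n$, and set $a_i=1/\big((1+G(w))\,n\langle x_i,w\rangle\big)$. This point is feasible by the formula for $G$. For any feasible $a'$, Jensen's inequality gives

$$\sum_i\ln\big(na_i'\langle x_i,w\rangle\big)\le n\ln\Big\langle\sum_ia_i'x_i,\,w\Big\rangle\le0 .$$

Hence $\sum_i\ln a_i'\le\sum_i\ln a_i+n\ln(1+G(w))\le\sum_i\ln a_i+\eta$. ∎

## 5. Discussion

**Comparison with EM.** Theorem 1 amounts to $\tilde O\big(1+\sqrt{\kappa/(n\varepsilon)}\big)$ passes, against $\tilde O(1/\varepsilon)$ for EM. On dense data over the simplex, the saving is at least a factor $\varepsilon^{-1/2}$, up to logarithms. At $\varepsilon=d/n$, the order of the statistical error in a regular $d$-parameter model, the running time is nearly linear in the size of the data. EM's bound at that accuracy is $\tilde O(n/d)$ passes.

**Comparison with Tsai et al. (2024).** On the simplex, their bound is smaller when $n\gg d/\varepsilon^2$, since their method then reads only part of the data. Otherwise ours is at least as good up to logarithms, and it comes with a certificate.

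**Comparison with Criado et al. (2022).** For fair packing with additive error $\eta$, they need $\tilde O(n/\eta)$ passes. Corollary 1 needs $\tilde O(1+\sqrt{\kappa/\eta})$. Their method is deterministic and distributed, whereas ours is randomized and sequential.

**Comparison with smooth solvers.** Mixing $w$ with an $\varepsilon$ fraction of the uniform distribution makes the loss smooth, with a constant of order $(d/\varepsilon)^2$. Accelerated finite-sum bounds then give $\tilde O(n+d\sqrt n\,\varepsilon^{-3/2})$, which depends on $\varepsilon$ worse than EM does.

**Density matrices.** Each row operation requires an eigendecomposition, so the gain depends on the regime. To approximate the total log-likelihood within a constant, take $\varepsilon=1/n$. For $n\ge d$ our cost is then $\tilde O(nd^{3.5})$, while the best earlier entry of Table 1 is $\tilde O(n^2d^2)$.

Interior-point methods depend only logarithmically on $\varepsilon$, but solve linear systems at each step. They remain preferable at very high accuracy.

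## 6. Implementation Details

We count real arithmetic operations, including $\exp$ and $\ln$, and charge $O(d^3)$ for an eigendecomposition. The sampling weights have the form

$$L_i=c_i+\omega_i\langle x_i,w\rangle,\qquad c_i=\lambda+4m_ib_i^+,\qquad\omega_i=4nm_i\alpha_i .$$

During a call to Refresh, $c_i$ and $\omega_i$ change only when entry $i$ is updated.

**Simplex.** Discard all-zero columns, so that $d\le ns$. Store $e^{\beta r_j}$ for each column $j$, together with their sum $W$. Keep binary trees of partial sums for

- the numbers $c_i$;
- the nonzero numbers $\omega_ix_{ij}$ of each column $j$, with total $\Omega_j$;
- the numbers $e^{\beta r_j}\Omega_j$.

Then $Z=\sum_ic_i+\sum_je^{\beta r_j}\Omega_j/W$. To sample, choose one of these two terms in proportion to its size. For the first, draw $i$ from the first tree. For the second, draw $j$ from the last tree and then $i$ from the tree of column $j$. This yields $i$ with probability exactly $L_i/Z$.

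Evaluating $g_i$ and $L_i$ costs $O(s)$. An update changes $O(s)$ leaves and costs $O(s\Lambda)$. The trees are rebuilt at the start of each call in $O(ns)$ operations. The vector $w$ is formed explicitly only during a full pass.

**Density matrices.** Keep one binary tree over the samples. Each node stores the sums of $c_i$ and of $\omega_ix_i$ over its leaves. Given $w$, the total weight below a node takes one inner product to compute. Sampling and updating therefore cost $O(d^2\Lambda)$, and recomputing $w$ costs $O(d^3)$. Building the tree costs $O(nd^2)$.

## 7. Conclusion and Future Work

The logarithmic loss admits both acceleration and variance reduction, with no assumption on the data. The argument rests on one property of the table: an entry of unusually large curvature is either out of date or far from its center, and both effects can be bounded in total.

We have not proved a matching lower bound, optimized the logarithmic factors, or run experiments. Weighted samples are covered only through repetition, and our sparse bound uses the largest row sparsity rather than the average. It would be useful to remove these two restrictions, and to share one eigendecomposition among many updates in the matrix case.

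## Appendix A. Proofs of Propositions 1 and 2

**Proposition 1.** Let $H(w)=-\operatorname{tr}(w\ln w)$, which lies in $[0,\ln d]$ on $\mathcal C$. The Gibbs variational principle states that

$$h_\beta(r)=\max_{w\in\mathcal C}\big\{\langle w,r\rangle+H(w)/\beta\big\},\tag{2}$$

with unique maximizer $S_\beta(r)$. This gives convexity, the formula for the gradient, and parts (a) and (b).

For (c), let $(\nu_j,v_j)$ be orthonormal eigenpairs of $r$, and let $T(t)=\operatorname{tr}e^{\beta(r+tx)}$. By Duhamel's formula and the convexity of the exponential,

$$T''(0)=\beta^2\sum_{j,k}|v_j^*xv_k|^2\int_0^1e^{\beta(\sigma\nu_j+(1-\sigma)\nu_k)}\,d\sigma\le\beta^2\sum_{j,k}|v_j^*xv_k|^2\,\frac{e^{\beta\nu_j}+e^{\beta\nu_k}}2=\beta^2\operatorname{tr}(e^{\beta r}x^2).$$

The claim follows from $\nabla^2h_\beta(r)[x,x]\le T''(0)/(\beta T(0))$. ∎

**Proposition 2.** We begin with (d). Since $\alpha_ix_i\preceq r$ and $\|x_i\|_\infty=1$, we have $\alpha_i\le\|r\|_\infty$. Since $\operatorname{tr}x_i\ge1$, we also have $\sum_i\alpha_i\le\operatorname{tr}r\le d\|r\|_\infty$. Together these give (d).

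By (2), $h_\beta(r(u))$ is a maximum of the convex functions $u\mapsto\sum_ie^{u_i}\langle x_i,w\rangle+H(w)/\beta$. So $F$ is convex. By (d) and Proposition 1(a),

$$F(u)\ge\sum_i(e^{u_i}-u_i)\ge n .$$

The middle expression is coercive, so a minimizer exists.

(a) If $u_i\le-\ln n$, then $\partial_iF=\rho_i-1\le n\alpha_i-1\le0$. We can therefore raise such coordinates to $-\ln n$ one at a time without increasing $F$.

(b) At $u^\star$ every $\rho_i$ equals $1$, so $\langle w^\star,r^\star\rangle=1$. By (d) and Proposition 1(a), $\alpha_i^\star\le\|r^\star\|_\infty\le1+\ln d\le d$. Thus $t_i=u_i-u_i^\star$ satisfies $t_i\ge-\ln(nd)$. The convexity of $h_\beta$ gives

$$F(u)-F^\star\ge n\langle w^\star,r(u)-r^\star\rangle-\sum_it_i=\sum_i(e^{t_i}-1-t_i).$$

For $t\ge0$ we have $e^t-1-t\ge t^2/2$. For $t=-a\le0$ we have $e^{-a}-1+a\ge a^2/(2+a)$. To see this, rewrite it as $(2+a)e^{-a}-2+a\ge0$. The left side vanishes at $a=0$ and has derivative $1-(1+a)e^{-a}\ge0$. Each term of the sum is therefore at least $t_i^2/\Lambda$.

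(c) Subtracting $\ln2$ from every $u_i$ halves $r$. Comparing $u$ with this point and using Proposition 1(a),

$$F(u)-F^\star\ge n\big(h_\beta(r)-h_\beta(r/2)-\ln2\big)\ge n\big(\tfrac12\|r\|_\infty-\ln(2d)\big).$$

Since $\ln(2d)\le\Lambda$, part (c) follows. ∎

## Appendix B. Proof of Lemma 3

Write $F=F_\beta$, and let $\Phi_k$ be the function $\Phi$ with center $\bar u^k$. Note that $\theta\le1$, $\lambda\theta^2/2=1/\Lambda$ and $\beta\Delta\le2n\Lambda$. Define

$$\delta_k=F(u^k)-F^\star,\qquad D_k=\frac{\|z^k-u^\star\|^2}{\Lambda},\qquad V_k=\delta_k+D_k .$$

Proposition 2(a) and (b) give $V_0\le2\Delta$. The updates imply

$$u^{k+1}=(1-\theta)u^k+\theta z^{k+1}.\tag{3}$$

**One call.** Suppose call $k$ has returned. Its stopping test gives $\Phi_k(u^{k+1})\le\min\Phi_k+\xi$. Let $\tau=1/(2K)$ and $v=(1-\theta)u^k+\theta u^\star$. By strong convexity,

$$\Phi_k(u^{k+1})-\xi\le\Phi_k\big((1-\tau)u^{k+1}+\tau v\big)\le(1-\tau)\Phi_k(u^{k+1})+\tau\Phi_k(v)-\frac\lambda2\tau(1-\tau)\|v-u^{k+1}\|^2 .$$

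Rearrange, divide by $\tau$, and use $\Phi_k\ge F$ and $\xi/\tau=\Delta/K$:

$$F(u^{k+1})+(1-\tau)\frac\lambda2\|v-u^{k+1}\|^2\le F(v)+\frac\lambda2\|v-\bar u^k\|^2+\frac\Delta K .$$

We have $v-\bar u^k=\theta(u^\star-z^k)$, and (3) gives $v-u^{k+1}=\theta(u^\star-z^{k+1})$. Convexity gives $F(v)-F^\star\le(1-\theta)\delta_k$. Therefore

$$(1-\tau)V_{k+1}\le V_k-\theta\delta_k+\Delta/K .$$

**Summing over calls.** Multiply the inequality for call $j$ by $(1-\tau)^j$ and sum over $j<k$. For every $k\le K$ that is reached,

$$(1-\tau)^kV_k+\theta\sum_{j<k}(1-\tau)^j\delta_j\le V_0+\Delta\le3\Delta .$$

Since $(1-\tau)^K\ge1/2$, we obtain

$$V_k\le6\Delta,\qquad\theta\sum_{j<k}\delta_j\le6\Delta.\tag{4}$$

**Admissibility.** By (3), $u^k$ is a convex combination of $z^0,\dots,z^k$. Hence (4) gives $\|u^k-u^\star\|^2/\Lambda\le6\Delta$. Since $\bar u^k-u^k=\theta(z^k-u^k)$,

$$\Phi_k(u^k)-F^\star=\delta_k+\frac{\|z^k-u^k\|^2}\Lambda\le\delta_k+2D_k+12\Delta\le24\Delta\le\frac{48n\Lambda}\beta .$$

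So call $k$ starts at an admissible point with $E\le24\Delta$, and it returns almost surely by Lemma 2(d). By induction, all $K$ calls return. Finally, (4) with $k=K$ gives

$$\min_{j<K}\delta_j\le\frac{6\Delta}{\theta K}\le\frac\Delta4.\qquad∎$$

## Appendix C. Completing the Proof of Theorem 1

Let $\beta_p$ and $\Delta_p$ be the parameters of phase $p$.

**Every phase satisfies the hypothesis of Lemma 3.** At the initial point, $\|r\|_\infty\le1$, so $F_1(u)\le n(1+\ln d)+n\ln n$. As $F_1^\star\ge n$, the initial error is at most $n\Lambda\le\Delta_0$.

Suppose phase $p$ starts with error at most $\Delta_p$. By Lemma 3, it ends with error at most $\Delta_p/4$. If $\beta$ stays fixed, this is at most $\Delta_{p+1}$. If $\beta$ doubles, then $\beta_p=2^p$, and Proposition 1(b) shows that the error grows by at most

$$\frac{n\ln d}{2\beta_p}\le\frac{\Delta_p}4 .$$

The next phase then starts with error at most $\Delta_p/2=\Delta_{p+1}$.

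**There are $O(\Lambda)$ phases.** Consider a phase with $\beta_p=\bar\beta$, and let $u$ be its output. Apply Lemma 2(c) with center $\bar u=u$. Then $\Phi(u)=F_{\bar\beta}(u)$, so $u$ is admissible, $E(u)\le\Delta_p$, and $g_i=\rho_i-1$. Suppose that

$$\Delta_p\le\min\Big\{\frac1{4C\Lambda\bar\beta},\ \frac{\varepsilon^2}{64C\Lambda^2\lambda n}\Big\}.$$

Then $\|g\|\le\varepsilon/4$, and the algorithm stops by Proposition 3. We have $\bar\beta\le8\Lambda/\varepsilon$ and $\lambda\le1+\bar\beta$. Both $\beta_p=\bar\beta$ and the displayed condition therefore hold for some $p=O(\Lambda)$. Step 5 of the algorithm guarantees $G(w)\le\varepsilon$ at the output.

**Total cost.** In every phase, $\lambda\le1+8\Lambda\kappa/(n\varepsilon)$, so

$$K=O\big(\sqrt{\lambda\Lambda}\big)=O\Big(\Lambda\big(1+\sqrt{\kappa/(n\varepsilon)}\big)\Big).$$

By Lemma 3, each call to Refresh starts at an admissible point with $E/\xi\le48K^2$. Conditionally on the past, Lemma 2(d) bounds its expected cost by $O(n\Lambda^3)$ row operations. The remaining work is $O(n)$ row operations per call. Multiplying by $K$ and by the number of phases gives

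$$O\Big(\big(n+\sqrt{n\kappa/\varepsilon}\big)\Lambda^5\Big)$$

row operations in expectation. Their arithmetic cost was established in Section 6. ∎
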